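\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title{A conformal Skorokhod embedding in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run a Brownian motion on a minimal surface in $\R^d$, $d\geq3$, and record the point at which it ends. We show that the surface can be chosen so that this point has exactly any given distribution which has a Skorokhod embedding and for which $\log|x|$ is integrable. The integrability condition is necessary for surfaces of bounded characteristic. The surface is a complete conformally immersed disc, and the expected lifetime is half the variance. The corresponding statement in the plane is false.
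\end{abstract}

\section{Introduction}

A probability distribution $\mu$ on $\R^d$ has a \emph{Skorokhod embedding} if it is the distribution of $Z_\tau$, where $Z_t$ is a standard Brownian motion started at the origin and $\tau$ is a finite, possibly randomized, stopping time. See \cite{obloj} for the history of the problem. For $d\geq3$, a theorem of Rost \cite{rost} says that this happens exactly when
\begin{equation}\label{eq:rost}
\int|x-y|^{2-d}\,d\mu(y)\leq|x|^{2-d}\qquad\text{for all }x\in\R^d.
\end{equation}

Gross \cite{gross} found a solution on the line in which all the information about $\mu$ is stored in a conformal map. For a centered $\mu$ with finite variance he constructed a univalent function on the unit disc whose real part has boundary distribution $\mu$; see \cite{bm,mp,mm} for developments. He pointed out that the method is tied to the plane, and asked what can be done with distributions in higher dimensions which are known to have a Skorokhod embedding. His proposal was to use domains in a larger Euclidean space. In this paper we take another route: we keep the conformal map, and enlarge its target.

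When the target is the plane, and both coordinates are prescribed, one is asking for the boundary distributions of analytic functions. This problem was posed by Sundberg \cite{sundberg}, who found necessary conditions, conjectured that they are sufficient, and proved that they suffice for weak approximation. Bishop \cite{bishop} settled the rotation invariant case. The problem was recently solved by Fu, Li and Zhang \cite{flz}, following the construction of independent inner functions in \cite{fglq}. Sundberg's conjecture turned out to be false: a further condition on the logarithmic potential of $\mu$ is needed.

When the target is $\R^d$ with $d\geq3$, the conformal maps which carry Brownian motion to a local martingale parametrize minimal surfaces. These are known to be flexible. Nadirashvili \cite{nad} constructed a complete bounded one, and the Riemann--Hilbert method \cite{af,adfl} gives approximate control of the boundary. The closest work to ours is that of Drinovec Drnov\v{s}ek and Forstneri\v{c} \cite{df}, who characterized the points of $\R^3$ that are centers of minimal discs with most of their boundary near a given compact set. We prescribe the boundary distribution exactly, and show that the planar obstruction disappears.

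Let $D\subseteq\CC$ be the open unit disc and $m$ the uniform distribution on $\partial D$. A \emph{minimal disc} is a conformal harmonic immersion $f:D\to\R^d$ with $f(0)=0$. It is \emph{complete} if every path tending to $\partial D$ has an image of infinite length, and it has \emph{bounded characteristic} if
\[
\sup_{r<1}\int\log^+|f(r\zeta)|\,dm(\zeta)<\infty .
\]
Let $X_t$ be a planar Brownian motion started at $0$ and run until it leaves $D$. Then $f(X_t)$ is a time change of Brownian motion on the surface, whose lifetime we denote by $T$. If $f$ has bounded characteristic, then $T$ is finite and $f(X_t)$ converges almost surely (see Section \ref{sec:test}). We write $\mu_f$ for the distribution of the limit.

\begin{thm}\label{thm:main}
Let $d\geq3$ and let $\mu$ be a distribution on $\R^d$ which has a Skorokhod embedding. There exists a minimal disc $f$ of bounded characteristic with $\mu_f=\mu$ if and only if
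\begin{equation}\label{eq:log}
\int\bigl|\log|x|\bigr|\,d\mu(x)<\infty .
\end{equation}
In this case $f$ can be chosen complete, one-to-one if $d\geq5$, and such that
\begin{equation}\label{eq:moments}
\sup_{r<1}\int|f(r\zeta)|^p\,dm(\zeta)=\int|x|^p\,d\mu(x)\qquad\text{for all }0<p<\infty .
\end{equation}
In particular $\E T=\frac12\int|x|^2d\mu$, and $f$ is bounded if $\mu$ has bounded support.
\end{thm}

No regularity is assumed of $\mu$ or of its potential. The reason that none is needed is that, for $d\geq3$, a function which is subharmonic on every plane has its whole Hessian controlled by its Laplacian. This prevents the Laplacian from concentrating on sets which Brownian motion is unlikely to hit.

Section \ref{sec:proof} contains the proof. In Section \ref{sec:examples} we give examples, realize many distributions which have no Skorokhod embedding, and explain the failure in the plane. Section \ref{sec:open} lists some questions that we could not answer.

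\section{Proof of theorem}\label{sec:proof}

\subsection{Test functions and necessity}\label{sec:test}

Throughout, $d\geq3$ and $B_r=B(0,r)$. For a two-dimensional linear subspace $\Pi\subseteq\R^d$, let $\Delta_\Pi u$ be the trace of the Hessian $\nabla^2u$ on $\Pi$. Our test functions are
\[
\cP=\left\{u\in C^\infty(\R^d)\mid\Delta_\Pi u\geq0\text{ everywhere, for every }\Pi\right\}.
\]
These are the smooth $2$-plurisubharmonic functions of Harvey and Lawson \cite{hl}. Positive constants $c,C$ may change from line to line, but never depend on the test function.

If $\ell_1\leq\dots\leq\ell_d$ are the eigenvalues of $\nabla^2u$, the condition reads $\ell_1+\ell_2\geq0$. Thus $\ell_j\geq|\ell_1|$ for $j\geq2$, and since $d\geq3$,
\begin{equation}\label{eq:hess}
\|\nabla^2u\|\leq\Delta u,\qquad\Delta u+(d-2)\ell_1=\sum_{j\geq2}(\ell_1+\ell_j)\geq0 .
\end{equation}
The class $\cP$ is a convex cone, invariant under translations and dilations. It is closed under composition with smooth convex functions which are nondecreasing in each variable. It contains the affine functions and $\log(\eps+|x|^2)$, and hence also $(\eps+|x|^2)^{p/2}$ for $p>0$. Fix a smooth radial probability density $\beta$ supported in $B_1$, let $\beta_\eps=\eps^{-d}\beta(\cdot/\eps)$, and write $u_\eps=u*\beta_\eps$. If $u\in\cP$, then $u_\eps\in\cP$, and $u_\eps$ decreases to $u$ as $\eps\downarrow0$.

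If $f$ is a minimal disc and $u\in\cP$, then $u\circ f$ is subharmonic, since $\Delta(u\circ f)=|f_x|^2(\Delta_\Pi u)\circ f$ with $\Pi$ the tangent plane. In particular $\log|f|$ is subharmonic. Suppose that $f$ has bounded characteristic. Then $\log^+|f|$ has a harmonic majorant $h$. The nonnegative local martingale $h(X_t)$ has bounded paths, and so does the local martingale $f(X_t)$. The latter therefore converges and has finite quadratic variation. Sampling it when $|X_t|$ first equals $r$, we see that
\begin{equation}\label{eq:limit}
\mu_f\text{ is the weak limit, as }r\uparrow1,\text{ of the distribution of }f(r\zeta)\text{ under }m,
\end{equation}
and It\^o's formula gives $\E T=\frac12\sup_r\int|f(r\zeta)|^2dm$.

This already proves that (\ref{eq:log}) is necessary. The means $\int\log|f(r\zeta)|\,dm$ are finite and nondecreasing in $r>0$. Hence the means of $\bigl|\log|f|\bigr|=2\log^+|f|-\log|f|$ stay bounded as $r\uparrow1$, and (\ref{eq:log}) follows from (\ref{eq:limit}) by lower semicontinuity.

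Sufficiency will follow from a general criterion. For compactly supported distributions, write $\nu\prec\nu'$ if $\int u\,d\nu\leq\int u\,d\nu'$ for all $u\in\cP$; this forces the means to be equal. Call a compactly supported distribution $\nu$ \emph{regular} if for every bounded open $W\supseteq\supp\nu$ and every $\eta>0$ there is $\eps>0$ such that
\[
\int(u_\eps-u)\,d\nu\leq\eta\int_W\Delta u\qquad\text{for all }u\in\cP .
\]
Every smaller $\eps$ then works too, so finite mixtures of regular distributions are regular.

\begin{prop}\label{prop:criterion}
Let $\nu_1,\nu_2,\dots$ be regular distributions converging weakly to $\mu$, with $\delta_0\prec\nu_1\prec\nu_2\prec\cdots$ and $\sup_k\int\log^+|x|\,d\nu_k<\infty$. Call a point \emph{active} if there are an open ball $B$ containing it, an index $k$ and $c>0$ such that
\begin{equation}\label{eq:active}
E_k(u):=\int u\,d\nu_k-\int u\,d\nu_1\geq c\int_B\Delta u\qquad\text{for all }u\in\cP .
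\end{equation}
Suppose that the origin and the supports of all the $\nu_k$ lie in a single component $\Omega$ of the open set of active points. Then $\mu=\mu_f$ for a complete minimal disc $f$ of bounded characteristic, which is one-to-one if $d\geq5$ and satisfies
\begin{equation}\label{eq:dominated}
\int u(f(r\zeta))\,dm(\zeta)\leq\sup_k\int u\,d\nu_k\qquad\text{for all }u\in\cP,\ r<1 .
\end{equation}
\end{prop}

We prove the proposition in Sections \ref{sec:approx} and \ref{sec:exact}, and verify its hypotheses in Sections \ref{sec:estimates} and \ref{sec:conclusion}.

\subsection{Approximate embedding}\label{sec:approx}

Call a minimal disc $g$ \emph{closed} if it extends as a conformal harmonic immersion to a neighborhood of $\overline D$. In this case $\mu_g$ is the image of $m$ under $g$. The \emph{hull} of a compact set $K$ is the compact set
\[
\widehat K=\left\{x\in\R^d\mid u(x)\leq\max_Ku\text{ for all }u\in\cP\right\}.
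\]

\begin{lem}\label{lem:hull}
Let $\lambda$ be a distribution with compact support $K$.
\begin{enumerate}
\item If $g$ is a closed minimal disc with $\mu_g\prec\lambda$, then $g(\overline D)\subseteq\widehat K$.
\item If $v$ is smooth and satisfies $\Delta_\Pi v\geq0$ for all $\Pi$ in a neighborhood of $\widehat K$, then some $u\in\cP$ agrees with $v$ on $\widehat K$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\notin\widehat K$, take a function in $\cP$ which is positive at $x$ and nonpositive on $K$, and compose it with a smooth convex function vanishing exactly on $(-\infty,0]$. This gives a nonnegative $\omega_x\in\cP$ which vanishes on $\widehat K$ but not at $x$. If $\mu_g\prec\lambda$, the nonnegative subharmonic function $\omega_x\circ g$ has boundary mean zero, so it vanishes and $x\notin g(\overline D)$.

For the second part, take a bounded open $V\supseteq\widehat K$ whose closure lies in the given neighborhood. Some finite sum of the $\omega_x$ is positive on $\partial V$. Multiplying it by a large constant and subtracting a constant, we get $\omega\in\cP$ with $\omega<v-1$ on $\widehat K$ and $\omega>v+1$ on $\partial V$. Let $M(s,t)$ be smooth, convex, nondecreasing in each variable, and equal to $\max(s,t)$ when $|s-t|\geq1$. Set $u=M(v,\omega)$ in $V$ and $u=\omega$ elsewhere.
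\end{proof}

Let $V$ be a bounded open set and $g$ a closed minimal disc with $g(\overline D)\subseteq V$. Denote by $\cC(g,V)$ the set of weak limits of sequences $\mu_{g_j}$, where the $g_j$ are closed minimal discs with $g_j(\overline D)\subseteq V$ and $g_j\to g$ locally uniformly in $D$. By a diagonal argument, for any such sequence $g_j$,
\begin{equation}\label{eq:diagonal}
\lambda_j\in\cC(g_j,V)\text{ and }\lambda_j\to\lambda\quad\Longrightarrow\quad\lambda\in\cC(g,V).
\end{equation}
In particular $\cC(g,V)$ is weakly closed.

Write $\Sigma(x,\Pi,\rho)=\{x+\xi\mid\xi\in\Pi,\ |\xi|\leq\rho\}$ for a flat disc. The next lemma is a form of the Riemann--Hilbert construction of \cite{af,adfl}. We prove it because we need to keep track of the boundary distribution.

\begin{lem}\label{lem:rh}
Let $\rho:\partial D\to[0,\infty)$ be continuous, with $\Sigma(g(\zeta),\Pi,\rho(\zeta))\subseteq V$ for all $\zeta$. Choose $\zeta$ according to $m$, and then a uniform point on the boundary circle of $\Sigma(g(\zeta),\Pi,\rho(\zeta))$. The distribution of this point belongs to $\cC(g,V)$.
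\end{lem}

\begin{proof}
Closed minimal discs are exactly the maps $\re F$, where $F$ is a $\CC^d$-valued holomorphic map near $\overline D$ with $F(0)=0$, $F'\neq0$ and $F'\cdot F'=0$. Here the dot product is extended bilinearly. Write $g=\re F$.

Since $\cC(g,V)$ is closed, we may perturb $\Pi$ and $\rho$ slightly, and may decrease $\rho$ on a set of small measure. So assume that the projection of $g$ to $\Pi$ is not constant. Take orthonormal vectors $e_1,e_2,e_3$ with $e_1,e_2\in\Pi$, and put $v=e_1-ie_2$, so that $v\cdot v=v\cdot e_3=0$. After changing the sign of $e_2$ if necessary, $b=F'\cdot v$ is not identically zero. We may assume that $\rho$ vanishes near the finitely many zeros of $b$ on $\partial D$. The continuous function $\sqrt{2\rho/|b|}$ is then a uniform limit of trigonometric polynomials, and hence of moduli of holomorphic polynomials. We may therefore assume that $\rho=|a|$ on $\partial D$, where $a=-h^2b/2$ and $h$ is a polynomial.

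For $s\in\CC$, the linear map
\[
L_sw=w+s\bigl((w\cdot v)e_3-(w\cdot e_3)v\bigr)-\tfrac12s^2(w\cdot v)v
\]
satisfies $L_sw\cdot L_sw=w\cdot w$, and so is invertible. Define $F_N$ by $F_N(0)=0$ and
\[
F_N'(z)=L_{s(z)}F'(z),\qquad s(z)=\sqrt{2N+1}\,h(z)z^N .
\]
Then $g_N=\re F_N$ is a closed minimal disc. For $\varphi$ holomorphic near $\overline D$, integration by parts gives $\int_0^z\varphi(\zeta)\zeta^nd\zeta=\varphi(z)z^{n+1}/(n+1)+O(n^{-2})$ uniformly on $\overline D$. Therefore
\[
g_N(z)=g(z)+\re\bigl(a(z)z^{2N+1}v\bigr)+O(N^{-1/2})\qquad\text{uniformly on }\overline D .
\]
The map $w\mapsto\re(wv)$ is an isometry of $\CC$ onto $\Pi$. For $r$ close to $1$, the union of the discs $\Sigma(g(z),\Pi,|a(z)|)$ over $r\leq|z|\leq1$ is a compact subset of $V$. On $|z|\leq r$ we have $g_N\to g$ uniformly, for every $r<1$. Thus $g_N(\overline D)\subseteq V$ for large $N$. Finally, the distribution of $(\zeta,\zeta^{2N+1})$ tends to $m\times m$, so $\mu_{g_N}$ has the required limit.
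\end{proof}

Next we iterate this step. The argument follows the one used for analytic discs by Edgar \cite{edgar}, Bu and Schachermayer \cite{bs} and Poletsky \cite{poletsky}; for minimal discs in $\R^3$ compare \cite{df}.

\begin{lem}\label{lem:approx}
Let $g$ be a closed minimal disc, let $\lambda$ have compact support $K$, and suppose that $\mu_g\prec\lambda$. Then $\lambda\in\cC(g,V)$ for every bounded open $V\supseteq\widehat K$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:hull}, $g(\overline D)\subseteq\widehat K\subseteq V$. Let $\kappa$ be the uniform distribution on the boundary circle of some $\Sigma(0,\Pi,\rho_0)$, and let $V_\kappa$ be the open set of $x$ with $\Sigma(x,\Pi,\rho_0)\subseteq V$. A \emph{move} replaces a measure $\sigma$ by
\[
(1-\psi)\sigma+(\psi\sigma)*\kappa,
\]
where $\psi$ is a Borel function with values in $[0,1]$ which vanishes outside $V_\kappa$.

We claim that moves preserve $\cC(g,V)$. Approximating $\psi$ in $L^1(\sigma)$, we may assume that it is continuous with compact support in $V_\kappa$. The move is then weakly continuous in $\sigma$. By (\ref{eq:diagonal}), it is enough to show that it takes $\mu_{g'}$ into $\cC(g',V)$ for every closed minimal disc $g'$ in $V$. Divide $\partial D$ into $n$ equal arcs, and let $\psi_I$ be the value of $\psi\circ g'$ at the midpoint of the arc $I$. For large $n$, we have $g'(I)\subseteq V_\kappa$ whenever $\psi_I>0$. Choose a continuous $\rho:\partial D\to[0,\rho_0]$ which vanishes on the arcs with $\psi_I=0$, equals $\rho_0$ on a proportion at least $\psi_I-1/n$ of each $I$, and equals $0$ on a proportion at least $1-\psi_I-1/n$. Applying Lemma \ref{lem:rh} and letting $n\to\infty$ proves the claim.

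Let $\cR\subseteq\cC(g,V)$ be the set of distributions obtained from $\mu_g$ by finitely many moves. A move applied to one summand of a measure is a move of the whole measure. Treating $t\mu_g$ and $(1-t)\mu_g$ separately, we see that $\cR$ is convex. By the Hahn--Banach theorem, $\lambda$ lies in its closure provided that
\begin{equation}\label{eq:hb}
\inf_{\sigma\in\cR}\int\varphi\,d\sigma\leq\int\varphi\,d\lambda\qquad\text{for every }\varphi\in C(\overline V).
\end{equation}

Let $\kappa_1,\kappa_2,\dots$ run through a countable dense family of circles, each repeated infinitely often. Set $\varphi_0=\varphi$. Define $\varphi_n=\min(\varphi_{n-1},\varphi_{n-1}*\kappa_n)$ on $V_{\kappa_n}$, and $\varphi_n=\varphi_{n-1}$ on the rest of $V$. These functions are uniformly bounded and upper semicontinuous, and they decrease to an upper semicontinuous function $v$ on $V$. For any $\sigma$ on $V$, moving the mass at the points where $\varphi_n<\varphi_{n-1}$ gives $\sigma'$ with $\int\varphi_{n-1}\,d\sigma'=\int\varphi_n\,d\sigma$. Hence the left side of (\ref{eq:hb}) is at most $\int\varphi_n\,d\mu_g$ for every $n$, and so at most $\int v\,d\mu_g$.

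We have $v\leq v*\kappa$ on $V_\kappa$ for the circles in our family, and by upper semicontinuity for all circles. For small $\eps$ the smooth function $v_\eps$ is defined near $\widehat K$ and inherits this inequality for small circles, so $\Delta_\Pi v_\eps\geq0$ there. Also $v\leq v_\eps$, because $\beta_\eps$ is a mixture of circles. By the second part of Lemma \ref{lem:hull} and the assumption $\mu_g\prec\lambda$,
\[
\int v\,d\mu_g\leq\int v_\eps\,d\mu_g\leq\int v_\eps\,d\lambda\leq\int\varphi*\beta_\eps\,d\lambda .
\]
Letting $\eps\to0$ gives (\ref{eq:hb}).
\end{proof}

\subsection{Exact embedding}\label{sec:exact}

Lemma \ref{lem:approx} cannot be iterated as it stands, since the approximating discs may overshoot $\lambda$ in the order $\prec$. The following lemma bounds the overshoot, uniformly in the test function.

\begin{lem}\label{lem:stable}
Let $\lambda$ be regular with support $K$, and let $W\supseteq K$ be a bounded connected open set. There is $\delta>0$ with the following property. If distributions $\sigma_j$ on $\widehat K+B_\delta$ have the same mean as $\lambda$ and converge weakly to $\lambda$, then for every $\eta>0$ there is $j_0$ such that
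\[
\int u\,d\sigma_j\leq\int u\,d\lambda+\eta\int_W\Delta u\qquad\text{for all }j\geq j_0,\ u\in\cP .
\]
\end{lem}

\begin{proof}
Choose $\delta$ and a smoothly bounded connected open set $W_0$ with $K+B_{3\delta}\subseteq W_0\subseteq W$. Let $u\in\cP$ and $M=\int_W\Delta u$. The claim is unchanged if we subtract an affine function from $u$. By (\ref{eq:hess}) and two applications of the Poincar\'e inequality, we may thus assume that $\int_{W_0}|u|\leq CM$. As $u$ is subharmonic, $u\leq CM$ on $K+B_\delta$. Applying the definition of the hull to translates of $u$, we get $u\leq CM$ on $\widehat K+B_\delta$.

Fix $\eps<\delta$, independent of $u$, such that $\int(u_\eps-u)\,d\lambda\leq\eta M/2$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $K$ and supported in $K+B_\delta$. Then
\[
\int u\,d\sigma_j\leq\int\chi u_\eps\,d\sigma_j+CM\int(1-\chi)\,d\sigma_j .
\]
The function $\chi u_\eps$ and its gradient are bounded by $C_\eps M$. Weak convergence is uniform on bounded equi-Lipschitz families, so the right side is $\int u_\eps\,d\lambda+o(1)M$, where $o(1)$ does not depend on $u$.
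\end{proof}

Completeness and injectivity, and only these, will be taken from the following result.

\begin{thm}[Theorem 1.1 in \cite{adfl}, for the disc]\label{thm:adfl}
Every conformal minimal immersion $\overline D\to\R^d$ of class $C^1$, $d\geq3$, is a uniform limit of continuous maps $\overline D\to\R^d$ whose restrictions to $D$ are complete conformal minimal immersions. If $d\geq5$, these maps can be chosen one-to-one.
\end{thm}

Replacing such an approximant $\tilde g$ by $\tilde g(rz)-\tilde g(0)$ with $r$ close to $1$, we obtain the form that we need. For every $n$, a closed minimal disc is a uniform limit on $\overline D$ of closed minimal discs for which the induced distance from $0$ to $\partial D$ exceeds $n$, and which are one-to-one if $d\geq5$.

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
As in convex integration \cite{gromov}, we approach the target through objects which satisfy the constraint strictly. The quantities $E_k(u)$ are nonnegative and nondecreasing in $k$. By compactness, for every open $W$ with compact closure in $\Omega$ there is $c>0$ such that, for all large $k$,
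\begin{equation}\label{eq:room}
E_k(u)\geq c\int_W\Delta u\qquad\text{for all }u\in\cP .
\end{equation}
For $0<t<1$ let $\lambda_{k,t}=(1-t)\nu_k+t\nu_1$. This is a regular distribution with mean zero, and
\[
\int u\,d\lambda_{k,t}=\int u\,d\nu_1+(1-t)E_k(u).
\]
It increases in the order $\prec$ as $k$ increases or $t$ decreases, and it tends to $\mu$ as $k\to\infty$ and $t\to0$. Call a closed minimal disc $g$ \emph{admissible} if $\mu_g\prec\lambda_{k,t}$ for some $k$ and $t$.

\emph{Step 1: small flat discs are admissible.} Take $W$, $k$ and $c$ as in (\ref{eq:room}), with $W$ containing $0$ and $\supp\nu_1$. Write $M=\int_W\Delta u$. Choose $\eps$ such that $B_{2\eps}\subseteq W$ and $\int(u_\eps-u)\,d\nu_1\leq cM/4$ for all $u\in\cP$. By (\ref{eq:hess}), $\|\nabla^2u_\eps\|\leq C_\eps M$ on $B_\eps$. Let $f_0(x+iy)=\rho\,(x,y,0,\dots,0)$, where $\rho<\eps$ and $C_\eps\rho^2\leq c/4$. By Taylor's formula and $\delta_0\prec\nu_1$,
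\[
\int u\,d\mu_{f_0}\leq\int u_\eps\,d\mu_{f_0}\leq u_\eps(0)+\frac{cM}4\leq\int u_\eps\,d\nu_1+\frac{cM}4\leq\int u\,d\nu_1+\frac12E_k(u).
\]
Thus $\mu_{f_0}\prec\lambda_{k,1/2}$.

\emph{Step 2: improving an admissible disc.} Fix a metric for weak convergence. Let $g$ be admissible and $n\geq1$. Choose $\lambda=\lambda_{k,t}$ at distance less than $1/n$ from $\mu$ with $\mu_g\prec\lambda$. Let $K$ be its support, and take a connected open $W\supseteq K$ with compact closure in $\Omega$. Let $\delta$ be given by Lemma \ref{lem:stable}. Lemma \ref{lem:approx} provides closed minimal discs $g_j$ in $\widehat K+B_\delta$ with $g_j\to g$ locally uniformly and $\mu_{g_j}\to\lambda$. After uniformly small perturbations, using Theorem \ref{thm:adfl}, we may assume that the distance from $0$ to $\partial D$ induced by $g_j$ exceeds $n$, and that $g_j$ is one-to-one if $d\geq5$.

Take $k'\geq k$ and $c$ for which (\ref{eq:room}) holds on $W$. Each $\mu_{g_j}$ has mean $g_j(0)=0$. Lemma \ref{lem:stable} with $\eta=ct/2$ gives, for large $j$ and all $u\in\cP$,
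\[
\int u\,d\mu_{g_j}\leq\int u\,d\nu_1+(1-t)E_k(u)+\frac t2E_{k'}(u)\leq\int u\,d\lambda_{k',t/2}.
\]
So for large $j$ the disc $g_j$ is again admissible, and $\mu_{g_j}$ is at distance less than $1/n$ from $\mu$.

\emph{Step 3: the limit.} Starting from $f_0$, let $f_n$ be one of the discs $g_j$ obtained from $g=f_{n-1}$ in Step 2. Choose radii $r_n\uparrow1$, each so close to $1$ that $f_n$ has the following properties:
\begin{enumerate}
\item The distribution of $f_n(r_n\zeta)$ is at distance less than $1/n$ from $\mu$.
\item The induced distance from $0$ to the circle $|z|=r_n$ exceeds $n$.
\item On $|z|\leq r_n$ the map is an immersion, and is one-to-one if $d\geq5$.
\end{enumerate}
These properties are open in the $C^1$ topology on $|z|\leq r_n$. Hence there is $\eps_n>0$ such that they hold for every harmonic map within $\eps_n$ of $f_n$ on $|z|\leq(1+r_n)/2$. At the next stage, take $j$ so large that
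\[
|f_{n+1}-f_n|\leq2^{-n}\min(\eps_1,\dots,\eps_n)\qquad\text{on }|z|\leq(1+r_n)/2 .
\]
Then $f_n$ converges locally uniformly to a conformal harmonic map $f$ which has the three properties for every $n$. It is thus a complete minimal disc, one-to-one if $d\geq5$. For $u\in\cP$, subharmonicity and admissibility give
\[
\int u(f_n(r\zeta))\,dm\leq\int u\,d\mu_{f_n}\leq\sup_k\int u\,d\nu_k ,
\]
and (\ref{eq:dominated}) follows. Taking $u=\log(1+|x|^2)$ shows that $f$ has bounded characteristic. The first property and (\ref{eq:limit}) give $\mu_f=\mu$.
\end{proof}

\subsection{Two estimates}\label{sec:estimates}

The two lemmas of this section fail in the plane. The first says that any positive dimension suffices for regularity.

\begin{lem}\label{lem:regular}
A compactly supported distribution $\nu$ is regular if, for some $0<\alpha\leq1$,
\begin{equation}\label{eq:dini}
\int_0^1\nu\left(\left\{y\mid\nu(B(y,s))>s^\alpha\right\}\right)\frac{ds}s<\infty .
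\end{equation}
\end{lem}

\begin{proof}
For $u\in\cP$, let $S(y,s)$ be the mean of $u$ over $\partial B(y,s)$, and put
\[
\Theta(y,s)=s\,\partial_sS(y,s)=c_ds^{2-d}\int_{B(y,s)}\Delta u .
\]
The function $S(y,\cdot)$ is an average, over $\Pi$, of circular means of the subharmonic functions $u|_{y+\Pi}$. It is therefore convex in $\log s$, so $\Theta(y,s)$ is nondecreasing in $s$. Also,
\begin{equation}\label{eq:theta}
u_\eps(y)-u(y)\leq S(y,\eps)-u(y)=\int_0^\eps\Theta(y,s)\frac{ds}s .
\end{equation}

We first show that, after subtracting a suitable affine function from $u$,
\begin{equation}\label{eq:gradient}
\|\nabla u\|_{L^q(B_2)}\leq C_q\int_{B_5}\Delta u\qquad\text{for }1\leq q<d .
\end{equation}
This is a case of Lindqvist's integrability theorem for the $d$-Laplacian \cite{lindqvist}; here is a direct proof. Assume that $\int_{B_5}\Delta u\leq1$. As in Lemma \ref{lem:stable}, we may arrange that $\int_{B_5}|u|\leq C$ and $u\leq C_0$ on $B_4$. For $y\in B_3$, the number $S(y,1)$ lies between the mean of $u$ over $B(y,1)$ and $C_0$, so it is bounded. For $s\leq1$ we have $\Theta(y,s)\leq\Theta(y,1)\leq C$ on $B_3$, and $\int_{B_3}\Theta(y,s)\,dy\leq Cs^2$. Hence $\|\Theta(\cdot,s)\|_{L^p(B_3)}\leq Cs^{2/p}$. The identity in (\ref{eq:theta}), with $\eps=1$, now gives $\|u\|_{L^p(B_3)}\leq C_p$ for all $p<\infty$.

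Let $v=C_0+1-u$, so that $v\geq1$ on $B_4$. By (\ref{eq:hess}), $\operatorname{div}(|\nabla u|^{d-2}\nabla u)\geq0$. Multiply this by $\chi^dv^{1-d}$, where $\chi\geq0$ is a cutoff supported in $B_3$ and equal to $1$ on $B_2$, and integrate by parts:
\[
(d-1)\int\left(\frac{\chi|\nabla u|}v\right)^d\leq d\int\left(\frac{\chi|\nabla u|}v\right)^{d-1}|\nabla\chi| .
\]
By H\"older's inequality, $\|\nabla u/v\|_{L^d(B_2)}\leq C$. Since $v$ is bounded in every $L^p(B_2)$ with $p<\infty$, (\ref{eq:gradient}) follows.

Now let $W\supseteq\supp\nu$ be bounded and open, and let $M=\int_W\Delta u$. Cover $\supp\nu$ by finitely many balls $B(x,r)$ with $B(x,5r)\subseteq W$, and fix one of them. Subtracting an affine function does not change $\Theta$, so with $q=d-\alpha/2$ we may assume that $\|\nabla u\|_{L^q(B(x,2r))}\leq CM$. Let $y\in B(x,r)$ and $s<r/2$. Monotonicity gives $\Theta(y,s)\leq CM$. Testing $\Delta u$ against a cutoff and using H\"older's inequality gives
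\[
\Theta(y,s)^q\leq Cs^{q-d}\int_{B(y,2s)}|\nabla u|^q .
\]
Let $A_s=\{y\mid\nu(B(y,4s))\leq(4s)^\alpha\}$. Then $\nu(A_s\cap B(z,2s))\leq(4s)^\alpha$ for every $z$. By Fubini's theorem, $\int_{A_s\cap B(x,r)}\Theta(y,s)^q\,d\nu(y)\leq Cs^{\alpha/2}M^q$. Summing over the balls, we get for small $s$
\[
\int\Theta(y,s)\,d\nu(y)\leq CM\left(s^{\alpha/(2q)}+\nu(\R^d\setminus A_s)\right).
\]
By (\ref{eq:dini}), the expression in parentheses is integrable against $ds/s$ near zero. The lemma follows from (\ref{eq:theta}).
\end{proof}

The second lemma will produce active points. The occupation density of a stopped Brownian motion can vanish on a dense set, so we need a lower bound for integrals of $\Delta u$ against such weights.

\begin{lem}\label{lem:circles}
There are $\eta,c>0$, depending only on $d$, such that if $w\geq0$ is superharmonic in $B_6$ and $\int_{B_6}w\leq\eta$, then
\[
\int_{B_3}(1-w)^+\Delta u\geq c\int_{B_{1/2}}\Delta u\qquad\text{for all }u\in\cP .
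\]
\end{lem}

\begin{proof}
By mollification we may assume that $w$ is smooth and superharmonic in $B_5$, with $\int_{B_5}w\leq\eta$. Testing against a cutoff gives $\int_{B_4}|\Delta w|\leq C\eta$. In $B_4$, write $w$ as the Newtonian potential of $-\Delta w$ plus a harmonic function. This shows that $h=w+|\nabla w|$ satisfies $\int_{B_3}h\leq C\eta$.

Let $\Gamma=\Gamma(y,\Pi,\rho)$ be the boundary circle of $\Sigma=\Sigma(y,\Pi,\rho)$, with unit tangent $\mathbf t$ and outer normal $\mathbf n$. The second angular derivative of $u$ along $\Gamma$ is $\rho^2\nabla^2u(\mathbf t,\mathbf t)-\rho\,\partial_{\mathbf n}u$, and it integrates to zero. By the divergence theorem and (\ref{eq:hess}),
\begin{equation}\label{eq:circle}
\int_\Sigma\Delta_\Pi u=\int_\Gamma\partial_{\mathbf n}u=\rho\int_\Gamma\nabla^2u(\mathbf t,\mathbf t)\leq\rho\int_\Gamma\Delta u .
\end{equation}
For $y\in B_1$ and $1\leq\rho\leq2$, call $\Gamma$ \emph{good} if $\int_\Gamma h\leq1/2$. On a good circle $w\leq1/2$. With $d\Pi$ the uniform distribution on planes, set
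\[
I=\int d\Pi\int_1^2d\rho\int_{B_1}dy\;\mathbf 1_{\{\Gamma(y,\Pi,\rho)\text{ is good}\}}\int_{\Sigma(y,\Pi,\rho)}\Delta_\Pi u .
\]
For a good circle the right side of (\ref{eq:circle}) is at most $4\int_\Gamma(1-w)^+\Delta u$. Integrating over $y$ gives
\[
I\leq16\pi\int_{B_3}(1-w)^+\Delta u .
\]

For a lower bound, fix $z\in B_{1/2}$. Call $\Pi$ \emph{good for $z$} if the integral of $h$ over the planar annulus $\{z+\xi\mid\xi\in\Pi,\ 1/2<|\xi|<5/2\}$ is at most $1/4$. The average of this integral over $\Pi$ is at most $C\int_{B_3}h$, so the planes which are not good for $z$ have measure at most $C\eta$. We have $0\leq\Delta_\Pi u\leq2\Delta u$, and the average of $\Delta_\Pi u$ over $\Pi$ is $\frac2d\Delta u$. So for $\eta$ small enough,
\[
\int_{\{\Pi\text{ good for }z\}}\Delta_\Pi u(z)\,d\Pi\geq\frac1d\Delta u(z).
\]
Let $\Pi$ be good for $z$, and let $\xi\in\Pi$ with $|\xi|<1/2$. The circles $\Gamma(z-\xi,\Pi,\rho)$ lie in the annulus, so they are good for at least half of the radii $\rho\in[1,2]$. In the definition of $I$, write the point of $\Sigma$ as $z=y+\xi$, and keep only $z\in B_{1/2}$ and $|\xi|<1/2$. This gives $I\geq\frac{\pi}{8d}\int_{B_{1/2}}\Delta u$.
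\end{proof}

\subsection{Sufficiency}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity was shown in Section \ref{sec:test}. Assume (\ref{eq:rost}) and (\ref{eq:log}). Let $G$ be the multiple of $|x|^{2-d}$ with $-\Delta G=\delta_0$, and write $G(s)$ for its value on $\partial B_s$. The function $U=G-G*\mu$ is subharmonic on $\R^d\setminus\{0\}$, and $0\leq U\leq G$. Define
\[
H_k=\min\left(G,\ G*\mu+\tfrac1k\right),\qquad U_k=G-H_k=\left(U-\tfrac1k\right)^+ .
\]
The function $H_k$ is superharmonic, and equals $G$ outside the compact set $K_k=\{0\}\cup\{U\geq1/k\}$. So $H_k=G*\nu_k$ for a probability distribution $\nu_k$ supported in $K_k$. Since $\Delta U_k=\nu_k-\delta_0$,
\begin{equation}\label{eq:green}
\int u\,d\nu_k-u(0)=\int U_k\Delta u\qquad\text{for all smooth }u .
\end{equation}
Thus $\delta_0\prec\nu_1\prec\nu_2\prec\cdots$. Also $H_k\to G*\mu$ locally in $L^1$, so $\nu_k\to\mu$ weakly. We check the remaining hypotheses of Proposition \ref{prop:criterion}. We will use Newton's formula: the mean of $G*\nu$ over $\partial B_s$ is $\int\min(G(s),G(y))\,d\nu(y)$.

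\begin{enumerate}
\item \emph{Moments.} If $u\in\cP$ is radial, then $u(y)-u(0)=\int(G(x)-G(y))^+\Delta u(x)\,dx$. Integrating against $\mu$ and using Newton's formula gives $\int u\,d\mu-u(0)=\int U\Delta u$. By (\ref{eq:green}),
\begin{equation}\label{eq:radial}
\int u\,d\nu_k\leq\int u\,d\mu\qquad\text{for all radial }u\in\cP .
\end{equation}
With $u=\log(1+|x|^2)$, this gives $\sup_k\int\log^+|x|\,d\nu_k<\infty$.

\item \emph{Regularity.} Averaging $H_k\leq G*\mu+1/k$ over $\partial B_s$ gives
\[
\nu_k(B_s)\leq\int\min\left(1,(s/|y|)^{d-2}\right)d\mu(y)+Cs^{d-2}.
\]
By (\ref{eq:log}), it follows that
\begin{equation}\label{eq:origin}
\int_0^1\nu_k(B_s)\frac{ds}s\leq\int\log^+\frac1{|y|}\,d\mu(y)+C<\infty .
\end{equation}
On the other hand, $G*\nu_k\leq G$ gives $\nu_k(B(y,s))\leq(s/|y|)^{d-2}$. For $s<1$ and $|y|\geq\sqrt s$ this is at most $\sqrt s$. So with $\alpha=1/2$ the set in (\ref{eq:dini}) lies in $B_{\sqrt s}$. By (\ref{eq:origin}) and Lemma \ref{lem:regular}, $\nu_k$ is regular.

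\item \emph{The origin and every $x$ with $U(x)>0$ are active.} For $k\geq2$ we have $U_k-U_1\geq\min(U_k,1/2)$, and so $E_k(u)\geq\int\min(U_k,1/2)\Delta u$. By Lemma \ref{lem:circles}, applied to $u(x+r\,\cdot)$, it is enough to find $k\geq2$ and $r,a>0$ such that
\[
U_k(x+rz)\geq a\,(1-w(z))^+\qquad\text{for almost every }z\in B_3,
\]
with $w$ as in that lemma.

If $x\neq0$, take $k\geq2$ with $U_k(x)>0$. For small $r$, let $a=\sup_{B(x,6r)}U_k$ and $w(z)=1-U_k(x+rz)/a$. This function is nonnegative and superharmonic in $B_6$. Its mean is at most $w(0)$, which tends to zero with $r$ because $U_k$ is upper semicontinuous.

If $x=0$, take $k=2$, $a=G(3r)$ and $w(z)=H_2(rz)/a$. The required inequality holds because $G(rz)\geq a$ on $B_3$. The mean of $w$ over $\partial B_s$ is
\[
\int\min\left(3/s,\,3r/|y|\right)^{d-2}d\nu_2(y).
\]
By (\ref{eq:origin}), $\nu_2$ has no atom at the origin. So $\int_{B_6}w\to0$ as $r\to0$, by dominated convergence.

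\item \emph{Connectedness.} Let $A$ be the set of active points and $\Omega$ its component containing $0$. We have shown that $K_k\subseteq A$. On the open set $A\setminus\Omega$, the function $U_k$ is nonnegative and subharmonic, and vanishes outside the compact subset $K_k\setminus\Omega$. By the maximum principle it vanishes on $A\setminus\Omega$. Hence $\supp\nu_k\subseteq\Omega$.
\end{enumerate}

Proposition \ref{prop:criterion} now provides $f$. Applying (\ref{eq:dominated}) and (\ref{eq:radial}) to $(\eps+|x|^2)^{p/2}$ and letting $\eps\to0$ shows that the left side of (\ref{eq:moments}) is at most the right side. The reverse inequality follows from (\ref{eq:limit}). The last two assertions of the theorem follow by taking $p=2$ and $p\to\infty$.
\end{proof}

\section{Properties and examples}\label{sec:examples}

Here are some distributions to which Theorem \ref{thm:main} applies.
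\begin{enumerate}
\item Every rotation invariant $\mu$ has a Skorokhod embedding: sample a radius, and stop on that sphere. So such a $\mu$ comes from a minimal disc of bounded characteristic if and only if (\ref{eq:log}) holds. This extends Bishop's theorem \cite{bishop} to all dimensions.
\item Let $\mu$ be the harmonic measure, seen from $0$, of any bounded domain containing $0$. There is a complete bounded minimal disc on which Brownian motion ends with distribution $\mu$. For the unit ball, this is a complete minimal surface in the ball whose limit point is uniform on the sphere.
\item More generally, $\tau$ may be any stopping time lying between the exit times of $Z_t$ from two balls $B_r$ and $B_R$. Then $|Z_\tau|\leq R$ and $\E|Z_\tau|^{2-d}\leq r^{2-d}$, so (\ref{eq:log}) holds.
\item Taking $\tau=1$, we get a complete minimal disc whose coordinates have independent standard Gaussian limits.
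\end{enumerate}

\subsection{Distributions without a Skorokhod embedding}

If $f$ is a bounded minimal disc, then $\delta_0\prec\mu_f$. By It\^o's formula, $\delta_0\prec\nu$ also holds when $\nu$ is the final distribution of a bounded continuous martingale, started at $0$, whose infinitesimal covariance matrix $a_t$ satisfies $\|a_t\|\leq\frac12\operatorname{tr}a_t$. Indeed, such matrices are nonnegative combinations of orthogonal projections onto planes. The next theorem shows that the necessary condition $\delta_0\prec\nu$ becomes sufficient after an arbitrarily small Gaussian perturbation.

Say that $\nu$ has \emph{positive dimension} if $\nu(B(y,s))\leq Cs^\alpha$ for some $C,\alpha>0$ and all $y,s$.

\begin{thm}\label{thm:perturb}
Let $d\geq3$, let $\nu$ be a compactly supported distribution on $\R^d$, and let $\gamma$ be a centered Gaussian distribution whose covariance is a positive multiple of the identity. Each of the following equals $\mu_f$ for a complete minimal disc with $\E T<\infty$:
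\begin{enumerate}
\item $\nu*\gamma$, if $\delta_0\prec\nu$.
\item $t\nu+(1-t)\gamma$ for every $0<t<1$, if $\delta_0\prec\nu$ and $\nu$ has positive dimension.
\item $t\nu+(1-t)\gamma$ for all small $t>0$, if $\nu$ is centered and has positive dimension.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$, $U_k$ and $\gamma_k$ be the functions and distributions constructed in Section \ref{sec:conclusion} for $\mu=\gamma$. Here $U$ is a multiple of a time integral of the heat kernel, so it is bounded away from zero on compact sets. For a given $j$ and a given compact set, the same is then true of $U_k-U_j$ for large $k$. In each case below we apply Proposition \ref{prop:criterion}. By (\ref{eq:green}) every point will be active, and by (\ref{eq:radial}) the second moments will be bounded, so that (\ref{eq:dominated}) gives $\E T<\infty$.

In the first case take $\nu_k=\nu*\gamma_k$. The relations $\nu\prec\nu_1\prec\nu_2\prec\cdots$ and the regularity of $\nu_k$ follow by applying the corresponding properties of $\gamma_k$ to translates of $u$ and integrating against $\nu$.

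In the other two cases $\nu$ is regular by Lemma \ref{lem:regular}. In the second case take $\nu_k=t\nu+(1-t)\gamma_k$. In the third, let $W$ be a ball around the origin containing $\supp\nu$, and write $M=\int_W\Delta u$. For a small fixed $\eps$, regularity, Taylor's formula and (\ref{eq:hess}) give
\[
\int u\,d\nu\geq\int u_\eps\,d\nu-M\geq u_\eps(0)-CM\geq u(0)-CM\qquad\text{for all }u\in\cP .
\]
For some $j$ we have $\int u\,d\gamma_j\geq u(0)+cM$. So $\nu_k=t\nu+(1-t)\gamma_{j+k}$ satisfies $\delta_0\prec\nu_1$ as soon as $tC\leq(1-t)c$.
\end{proof}

By Frostman's lemma and symmetrization, the third case shows that every compact set of positive Hausdorff dimension has positive $\mu_f$-measure for some complete minimal disc $f$. In contrast, Brownian motion in $\R^d$ does not hit sets of dimension less than $d-2$ at positive times.

\subsection{The plane}

The extra obstruction in the plane is known from \cite{flz}. For the reader's convenience we show directly that Theorem \ref{thm:main} fails for $d=2$.

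Take a sequence $(a_j)_{j\geq1}$, dense in $D$, such that the subharmonic function $s(w)=\sum_j2^{-j-1}\log|w-a_j|$ is finite at $0$. Choose $0<\rho<1$ with $\log\rho<s(0)$, and let
\[
P(w)=\max\left(\log|w|,\ s(w),\ \log\rho\right).
\]
This function is subharmonic and equals $\log|w|$ for large $w$. So $P(w)=\int\log|x-w|\,d\mu(x)$ for a compactly supported distribution $\mu$. Since $P\geq\log|w|$, Rost's theorem for Brownian motion killed outside a large disc gives a Skorokhod embedding of $\mu$. Since $P(0)$ is finite, (\ref{eq:log}) holds.

Suppose that $\mu=\mu_f$ with $\E T<\infty$. After a reflection of $D$ if necessary, $f$ is a nonconstant analytic function in the Hardy space $H^2$. The functions $P_r(w)=\int\log|f(r\zeta)-w|\,dm(\zeta)$ are continuous by Jensen's formula, are at most $P$, and increase to $P$ almost everywhere. As $P(a_j)=\log\rho$ whenever $|a_j|<\rho$, continuity gives $P_r\leq\log\rho$ on $B_\rho$. Hence $s\leq\log\rho$ almost everywhere on $B_\rho$. The mean value inequality then gives $s(0)\leq\log\rho$, a contradiction.

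\section{Other directions and open questions}\label{sec:open}

Theorem \ref{thm:main} is a complete answer for distributions which have a Skorokhod embedding, but we do not have a description of all the distributions $\mu_f$. Brownian motion in $\R^d$ satisfies $\|a_t\|=\frac1d\operatorname{tr}a_t$, so the inequality $\|a_t\|\leq\frac12\operatorname{tr}a_t$ is strict exactly when $d\geq3$. Perhaps strictness is all that matters.

\begin{question}
Let $\mu$ be the distribution, at a finite stopping time, of a continuous martingale started at $0$ with $\operatorname{tr}a_t=1$ and $\eps I\leq a_t\leq(\frac12-\eps)I$. If (\ref{eq:log}) holds, is $\mu=\mu_f$ for a minimal disc $f$ of bounded characteristic?
\end{question}

The maps in \cite{gross} are one-to-one and explicit. Ours come from an infinite iteration, and we can make them one-to-one only when $d\geq5$.

\begin{question}
Which distributions on $\R^3$ come from a one-to-one minimal disc, not necessarily complete? Is the uniform distribution on the sphere among them?
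\end{question}

\begin{thebibliography}{99}

\bibitem{adfl} A. Alarc\'on, B. Drinovec Drnov\v{s}ek, F. Forstneri\v{c} and F. J. L\'opez. Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves. \emph{Proc. London Math. Soc.}, 111:851--886, 2015.

\bibitem{af} A. Alarc\'on and F. Forstneri\v{c}. The Calabi--Yau problem, null curves, and Bryant surfaces. \emph{Math. Ann.}, 363:913--951, 2015.

\bibitem{bishop} C. J. Bishop. Orthogonal functions in $H^\infty$. \emph{Pacific J. Math.}, 220:1--31, 2005.

\bibitem{bm} M. Boudabra and G. Markowsky. Remarks on Gross' technique for obtaining a conformal Skorohod embedding of planar Brownian motion. \emph{Electron. Commun. Probab.}, 25, 2020.

\bibitem{bs} S. Bu and W. Schachermayer. Approximation of Jensen measures by image measures under holomorphic functions and applications. \emph{Trans. Amer. Math. Soc.}, 331:585--608, 1992.

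\bibitem{df} B. Drinovec Drnov\v{s}ek and F. Forstneri\v{c}. Minimal hulls of compact sets in $\R^3$. \emph{Trans. Amer. Math. Soc.}, 368:7477--7506, 2016.

\bibitem{edgar} G. A. Edgar. Complex martingale convergence. In \emph{Banach Spaces}, Lecture Notes in Math. 1166, Springer, 1985.

\bibitem{fglq} X. Fu, K. Guo, D. Li and Y. Qiu. On the existence of independent inner functions. arXiv:2610.29198, 2026.

\bibitem{flz} X. Fu, D. Li and K. Zhang. On the boundary distributions for Hardy functions. arXiv:2612.03415, 2026.

\bibitem{gromov} M. Gromov. \emph{Partial Differential Relations}. Springer, 1986.

\bibitem{gross} R. Gross. A conformal Skorokhod embedding. \emph{Electron. Commun. Probab.}, 24, 2019. arXiv:1905.00852.

\bibitem{hl} F. R. Harvey and H. B. Lawson. $p$-convexity, $p$-plurisubharmonicity and the Levi problem. \emph{Indiana Univ. Math. J.}, 62:149--169, 2013.

\bibitem{lindqvist} P. Lindqvist. On the definition and properties of $p$-superharmonic functions. \emph{J. Reine Angew. Math.}, 365:67--79, 1986.

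\bibitem{mp} P. Mariano and H. Panzo. Conformal Skorokhod embeddings and related extremal problems. \emph{Electron. Commun. Probab.}, 25, 2020.

\bibitem{mm} G. Markowsky and C. McDonald. A method of solution for the inverse problem for $h$-functions of planar Brownian motion. arXiv:2412.05764, 2024.

\bibitem{nad} N. Nadirashvili. Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces. \emph{Invent. Math.}, 126:457--465, 1996.

\bibitem{obloj} J. Ob\l\'oj. The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.}, 1:321--390, 2004.

\bibitem{poletsky} E. A. Poletsky. Holomorphic currents. \emph{Indiana Univ. Math. J.}, 42:85--144, 1993.

\bibitem{rost} H. Rost. The stopping distributions of a Markov process. \emph{Invent. Math.}, 14:1--16, 1971.

\bibitem{sundberg} C. Sundberg. Measures induced by analytic functions and a problem of Walter Rudin. \emph{J. Amer. Math. Soc.}, 16:69--90, 2003.

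\end{thebibliography}

\end{document}
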